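\documentclass[amsmath,amssymb,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\id}{\mathbf{I}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Full Network Nonlocality with Separable Measurements in Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Full network nonlocality certifies that none of the independent sources of a network is classical. A recent numerical study found that, in the bilocal network with two singlets, it can arise from a separable measurement with classical feedforward. Here we prove that separable measurements suffice on every simple graph of bipartite sources and for every choice of entangled pure states. Inputs are used only by parties attached to a single source, where they are unavoidable. In particular, the triangle without inputs is fully network nonlocal with one qubit pair per source and no entangled measurement. In the bilocal network, a separable measurement with four outcomes raises the tolerated white noise per source from $6.0\%$ to $13.8\%$, beyond the $10.6\%$ of the protocol based on Elegant Joint Measurements. An entangled version of it tolerates $21.4\%$, more than entanglement swapping followed by a Bell test. Finally, we bound the violation that separable measurements can reach in any dimension, so that a larger violation also certifies an entangled measurement. All results are analytic.
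\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem shows that quantum correlations cannot always be traced to a classical common cause~\cite{bell,brunner}, and it underlies device-independent (DI) certification. Networks with several independent sources extend this setting~\cite{review}. They include the bilocal scenario of entanglement swapping~\cite{zukowski,bgp,brgp} and the triangle, where nonlocality survives even when no party has an input~\cite{fritz,renou}.

A single nonclassical source can be enough to violate a network Bell inequality. Full network nonlocality (FNN) is a stronger property~\cite{pozas}: it excludes every model in which some source is classical, even if all the others distribute arbitrary no-signaling resources. FNN has been observed in bilocal and star networks~\cite{huang,gu,wang}, although noise remains a serious obstacle~\cite{adachi}. Witnesses for chains and stars were derived in Ref.~\cite{luo}, together with a weaker notion in which the remaining sources are assumed to be quantum. That notion has since been studied in general networks with the help of auxiliary sources and parties~\cite{yang}. Also within quantum theory, the triangle distribution of Ref.~\cite{renou} certifies three entangled sources, but it requires entangled measurements~\cite{sekatski}.

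Entangled measurements are hard to implement with independent photon sources, so it matters whether FNN needs them. Ordinary network nonlocality does not~\cite{brgp,fritz,don}. For FNN there are two easy ways to avoid them, both with extra resources. One can give every party an input and run a Bell test on each source. Alternatively, each source can carry additional correlated bits that serve as inputs for its neighbors, as in the symmetrized version of Fritz's construction~\cite{fritz,renou}. The difficult case is the one in which the inner parties have no inputs and each source emits only one entangled pair. Each qubit must then both take part in the test of its own source and supply a setting for the test of another.

Polino \emph{et al.}~\cite{polino} gave the first example of this kind. In the bilocal network with two singlets, their central party measures one qubit and uses the result to choose the measurement on the other, in a random order. Numerical optimization gave the value $1.118$ for the witnesses of Ref.~\cite{pozas}, against a bound of $1$, and a tolerance of $6.0\%$ white noise. Both figures are below those of the Elegant Joint Measurement protocol, $1.207$ and $10.6\%$~\cite{pozas}. The authors also asked whether the size of the violation can reveal entanglement in the measurement.

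In this work we show that their example is an instance of a general fact. For pure states on any simple graph, whenever FNN is possible at all, it is possible with separable measurements and one step of feedforward. This is an analogue for FNN of Gisin's theorem~\cite{gisin}. A related statement is known for genuine multipartite nonlocality~\cite{contreras}, where all parties have inputs.

We then return to the bilocal network with two Werner states. We more than double the noise tolerated with separable measurements, and we improve the best tolerance known to us with entangled ones. For the witnesses that we use, we also answer the question of Ref.~\cite{polino} in the affirmative.

\section{Full Network Nonlocality in the bilocal scenario and in arbitrary networks}

In the bilocal scenario, one source connects $A$ to $B$ and another connects $B$ to $C$. The outer parties have inputs $x,z\in\{1,2\}$, and $B$ has none. If the left source is classical, the correlations take the form~\cite{pozas}
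\begin{equation}\label{eq:model}
p(a,b,c|x,z)=\int d\lambda\,p(\lambda)\,p(a|x,\lambda)\,p^{NS}(b,c|\lambda,z),
\end{equation}
with $\sum_b p^{NS}=p(c|z)$ and $\sum_c p^{NS}=p(b|\lambda)$. Correlations are FNN if they admit neither this model nor its mirror image. For outcomes $\pm1$, the two models obey, respectively~\cite{pozas,polino},
\begin{equation}\label{eq:fnn}
\begin{aligned}
\mathit{FNN}_1&=-\av{A_1BC_2}-\av{A_2B}+\av{C_2}\big[\av{A_1B}+\av{A_2BC_2}+\av{C_2}\big]\le1,\\
\mathit{FNN}_2&=-\av{A_1BC_2}+\av{BC_1}+\av{A_1}\big[\av{BC_2}-\av{A_1BC_1}+\av{A_1}\big]\le1.
\end{aligned}
\end{equation}

More generally, by a \emph{network} we mean a finite simple graph without isolated vertices. Vertices are parties and edges are independent sources. A \emph{leaf} is a party attached to one source. Suppose that the source on the edge $e=\{A,B\}$ is a classical variable $\lambda$, and let all inputs be drawn uniformly and independently. We use only two properties of such a model:
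\begin{itemize}
\item[(i)] the inputs, and the outcomes of the parties other than $A$ and $B$, are independent of $\lambda$;
\item[(ii)] given $\lambda$, the input and outcome of $A$ are independent of those of $B$.
\end{itemize}
The first holds because the other parties do not receive $\lambda$, and the second because $A$ and $B$ share no other source. Both are satisfied by Eq.~\eqref{eq:model}, and by any network whose remaining sources are independent systems of a generalized probabilistic theory~\cite{hlp}. Correlations are therefore FNN if, for every edge, they contradict (i) and (ii).

We now give a witness for each edge. Let each leaf have an input $x\in\{0,1\}$, and let the other parties have none. Every party outputs one symbol from $\{0,1,*\}$ for each of its edges. A party $A$ that is not a leaf assigns to each of its edges $e$ a different one of its edges, the \emph{helper} of $e$. The assignment is fixed but arbitrary. Let $A'$ be the party at the other end of the helper. Since the graph is simple, $A'\neq B$. Define the events
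\begin{equation}
T_A=\{\text{$A$ outputs $0$ on the helper}\},\qquad R_A=\{\text{$A'$ outputs $0$ on the helper}\}.
\end{equation}
For a leaf, set instead $T_A=\{x=1\}$ and $R_A=\{x=0\}$. Writing $a_e$ for the symbol of $A$ on $e$, let
\begin{equation}
K_A=\{T_A,\ a_e=1\},\qquad S_A^0=\{\text{not }T_A,\ a_e=0\},\qquad S_A^1=\{\text{not }T_A,\ a_e\neq0\}.
\end{equation}
Put $r_A=P(R_A)$, assumed positive, and $\kappa_A=(1-r_A)/r_A$. The same definitions apply at $B$, and $A'=B'$ is allowed. In Appendix~A we prove that (i) and (ii) imply
\begin{equation}\label{eq:witness}
\Delta_e=P(K_AK_B)-\kappa_BP(K_AS_B^1)-\kappa_AP(S_A^1K_B)-\kappa_A\kappa_BP(S_A^0S_B^0)-\frac{P(R_AT_A)}{r_A}-\frac{P(R_BT_B)}{r_B}\le0 .
\end{equation}

The event $T_A$ plays the role of a setting. As in Fritz's argument~\cite{fritz}, a neighbor's record limits how strongly $\lambda$ can influence it, although here the record is not a perfect copy. The first four terms form a Clauser--Horne expression~\cite{ch}, reweighted as in the inequality of P\"utz \emph{et al.} for limited measurement independence~\cite{putz}. See Ref.~\cite{supic20} for a related argument in the triangle.

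\section{Measurement-entanglement-free strategy for every network}

Consider sources that emit two-qubit states of the form
\begin{equation}\label{eq:state}
\rho=p\,\proj{01}+q\,\proj{10}+\chi\big(\ket{01}\bra{10}+\ket{10}\bra{01}\big),\qquad p+q=1,\quad 0<\chi\le\sqrt{pq},
\end{equation}
where the parameters may vary from edge to edge. Up to local unitaries, this family contains all entangled pure states of two qubits, as well as their partially dephased versions. Entangled pure states of higher dimension are mapped into it by channels that act on each subsystem separately (Appendix~B).

The building block of the strategy is a qubit measurement with a parameter $0<t<1$:
\begin{equation}\label{eq:povm}
E_0=(1-t)\proj{0},\qquad
E_1=\frac{(t\ket{0}+\ket{1})(t\bra{0}+\bra{1})}{1+t},\qquad
E_*=\frac{t\,(\ket{0}-\ket{1})(\bra{0}-\bra{1})}{1+t}.
\end{equation}
These operators sum to the identity because $E_1+E_*=t\proj{0}+\proj{1}$. A leaf measures $E$ if $x=1$ and the computational basis if $x=0$. Every other party proceeds as follows.
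\begin{enumerate}
\item It selects one of its edges uniformly at random, using private randomness.
\item It measures all its other qubits in the computational basis.
\item If the helper of the selected edge gave $0$, it measures the selected qubit with $E$. Otherwise it uses the computational basis.
\end{enumerate}
The party outputs the symbols obtained and does not announce the selected edge. This is one fixed separable measurement. The random order of the feedforward is taken from Ref.~\cite{polino}. The new ingredients are the measurement~\eqref{eq:povm} and the witness~\eqref{eq:witness}, which together handle edges with no input at either end.

\medskip
\noindent\textbf{Result 1.} \emph{Consider any network in which the leaves have binary inputs and the other parties have none. If every source emits an entangled pure state, or a state of the form~\eqref{eq:state}, then separable measurements generate FNN correlations. Explicitly, the strategy above gives $\Delta_e>0$ on all edges at once whenever}
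\begin{equation}\label{eq:t}
0<t\le\frac{p_{\min}\,\chi_{\min}}{6D}.
\end{equation}
\emph{Here $D$ is the maximum degree, and $p_{\min}$ and $\chi_{\min}$ are the smallest values of $\min(p,q)$ and $\chi$ over the edges. Conversely, if some source is separable or some leaf has no input, then no quantum measurements generate FNN.}
\medskip

The proof is in Appendix~B, and it rests on a separation of scales. The element $E_1$ has an off-diagonal entry of order $t$, which adds an interference term of order $\chi t^2$ to $P(K_AK_B)$. Measuring with $E$ also degrades a qubit in its second role, as a setting or as the record of one. This damage has relative size $t$ and only multiplies probabilities of order $t^2$. It therefore costs $O(t^3)$, and all edges can be tested together. The violation survives a positive amount of arbitrary noise on the sources, which depends on $p_{\min}$, $\chi_{\min}$ and $D$ but not on the size of the network.

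As an example, take the triangle, or any longer ring, with maximally entangled qubits. There are no inputs, and each party performs the six-outcome measurement
\begin{equation}\label{eq:ring}
M_{00}=(1-t)\proj{00},\quad M_{11}=\proj{11},\quad M_{10}=\tfrac12\big(E_1+\proj{1}\big)\otimes\proj{0},\quad M_{*0}=\tfrac12E_*\otimes\proj{0},
\end{equation}
with $M_{01}$ and $M_{0*}$ obtained by exchanging the qubits. Condition~\eqref{eq:t} is only sufficient, and the larger value $t=1/4$ gives exactly $\Delta_e=1/960$ on every edge.

In the bilocal network, binary outcomes are already enough for all these states. Let $B$ measure $\sigma_z$ on a randomly chosen qubit, with result $y=\pm1$, then measure $\cos\delta\,\sigma_z+y\sin\delta\,\sigma_x$ on the other, with result $y'$, and output $-yy'$. This is a parity measurement of the type used in Ref.~\cite{polino}. Take $A_1=C_2=-\sigma_z$, $A_2=\sigma_x$ and $C_1=-\sigma_x$.

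\medskip
\noindent\textbf{Result 2.} \emph{Let the left and right sources emit states~\eqref{eq:state} with coherences $\chi_1$ and $\chi_2$. With $\gamma_1=\av{A_1}$ and $\gamma_2=\av{C_2}$,}
\begin{equation}\label{eq:minimal}
\mathit{FNN}_1=\gamma_2^2+(1-\gamma_2^2)(\cos\delta+\chi_1\sin\delta),\qquad
\mathit{FNN}_2=\gamma_1^2+(1-\gamma_1^2)(\cos\delta+\chi_2\sin\delta).
\end{equation}
\emph{Both inequalities~\eqref{eq:fnn} are violated whenever $0<\tan(\delta/2)<\min(\chi_1,\chi_2)$.}
\medskip

The derivation is in Appendix~B. For maximally entangled states and $\tan\delta=1/2$, both expressions equal $\sqrt5/2\simeq1.11803$, which matches the numerical value of Ref.~\cite{polino}.

\section{Entangled versus separable measurements: a noise tolerance comparison}

We now let both sources of the bilocal network emit the Werner state $v\proj{\Psi^-}+(1-v)\id/4$, with white noise $1-v$, and nothing else. Each inequality in Eq.~\eqref{eq:fnn} excludes one model on its own. The two inequalities therefore need not use the same bit of the central outcome, nor the same labeling of the settings. We let $B$ output two bits $b_L,b_R=\pm1$ and use
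\begin{equation}\label{eq:W}
W_1=\av{A_1B_L}+\av{A_2B_LC_1}-|\av{C_1}|\le1,\qquad
W_2=\av{B_RC_1}+\av{A_1B_RC_2}-|\av{A_1}|\le1 .
\end{equation}
The first holds if the left source is classical, and the second if the right one is (Appendix~A). They are CHSH tests in which the outcome of the distant party acts as the setting of $B$, in the manner of Refs.~\cite{fritz,ciudad}. The marginals vanish in the strategies below. In that case $W_1$ and $W_2$ are relabelings of $\mathit{FNN}_1$ and $\mathit{FNN}_2$, with the same normalization.

Choose $A_1=C_1=-\sigma_x$ and $A_2=C_2=-\sigma_z$. If $B_L$ and $B_R$ are the observables associated with the two bits, then
\begin{equation}\label{eq:trace}
W_1=\frac v4\Tr[B_LH_L],\qquad W_2=\frac v4\Tr[B_RH_R],
\end{equation}
where
\begin{equation}
H_L=\sigma_x\otimes\id+v\,\sigma_z\otimes\sigma_x,\qquad H_R=\id\otimes\sigma_x+v\,\sigma_x\otimes\sigma_z .
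\end{equation}
The two terms of each operator anticommute, so $H_L^2=H_R^2=s^2\id$ with $s=\sqrt{1+v^2}$.

Consider the following feedback measurement. With probability $1/2$, party $B$ measures $\sigma_x$ on the right qubit to obtain $b_R$, and then $(\sigma_x+vb_R\sigma_z)/s$ on the left qubit to obtain $b_L$. Otherwise it does the mirror image. In the first case $B_L=H_L/s$ and $B_R=\id\otimes\sigma_x$, which gives $(W_1,W_2)=(vs,v)$. The second case gives $(v,vs)$. Averaging yields the first part of the next statement, and the optimality claim is proved in Appendix~C.

\medskip
\noindent\textbf{Result 3.} \emph{The two-bit feedback measurement gives}
\begin{equation}\label{eq:sep}
W_1=W_2=\frac v2\Big(1+\sqrt{1+v^2}\Big).
\end{equation}
\emph{It generates FNN whenever $v^4+4v>4$, in particular for $v\ge0.862$. For these states and outer observables, no separable measurement gives a larger $W_1+W_2$.}
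\medskip

At $v=1$ the value is $(1+\sqrt2)/2$, the same as with Elegant Joint Measurements, and the noise tolerance is higher (Table~\ref{tab}). The resources are those of Ref.~\cite{polino}: projective qubit measurements, one bit of feedforward and a private coin. The gain comes from using different angles and keeping both bits instead of their parity.

Entangled measurements can do better still. Each term of $H_L$ commutes with each term of $H_R$. The two directions of the feedback can therefore be run coherently, by the projective measurement
\begin{equation}\label{eq:ent}
M_{b_Lb_R}=\frac14\Big(\id+b_L\frac{H_L}{s}\Big)\Big(\id+b_R\frac{H_R}{s}\Big),
\end{equation}
for which $B_L=H_L/s$ and $B_R=H_R/s$. Equation~\eqref{eq:trace} then gives the first part of our last result. The second part is proved in Appendix~C.

\medskip
\noindent\textbf{Result 4.} \emph{The measurement~\eqref{eq:ent} gives $W_1=W_2=v\sqrt{1+v^2}$. It generates FNN whenever $v>[(\sqrt5-1)/2]^{1/2}\simeq0.786$. In contrast, for independent quantum sources of any finite dimension, any outer measurements and any separable measurement at $B$,}
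\begin{equation}\label{eq:di}
\frac{W_1+W_2}{2}\le\frac{3\sqrt3}{4}\simeq1.299 .
\end{equation}

\begin{table}[t]
\begin{tabular}{|l|l|c|c|}
\hline
Strategy & Central measurement & Witness value at $v=1$ & Critical $v$\\
\hline
Feedback, parity output~\cite{polino} & separable & $1.118$ & $0.940$\\
Feedback, two-bit output (Result 3) & separable & $1.207$ & $0.862$\\
\hline
Elegant Joint Measurements~\cite{pozas} & entangled & $1.207$ & $0.894$\\
Entanglement swapping and CHSH~\cite{zukowski,pozas} & entangled & -- & $0.841$\\
Coherent feedback (Result 4) & entangled & $1.414$ & $0.786$\\
\hline
\end{tabular}
\caption{Visibility per source above which each strategy demonstrates FNN with two Werner states and no input at $B$. Witness values refer to Eq.~\eqref{eq:fnn} for earlier work and to Eq.~\eqref{eq:W} for Results 3 and 4. The bound is $1$ in both cases.}
\label{tab}
\end{table}

The most robust earlier protocol known to us is entanglement swapping followed by a Bell test between $A$ and $C$, which also implies FNN~\cite{pozas}. The swapped state has visibility $v^2$, so the CHSH inequality requires $v>2^{-1/4}\simeq0.841$. The many-setting inequality of Ref.~\cite{designolle} lowers this to about $0.834$. Result~4 improves on both with two settings.

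A violation of Eq.~\eqref{eq:di} is a DI certificate that the central measurement is entangled. The measurement~\eqref{eq:ent} achieves it when $v^2(1+v^2)>27/16$, in particular for $v\ge0.945$. The same data then certify both sources and the measurement. Unlike in Ref.~\cite{rabelo}, the statistics of $A$ and $C$ violate no CHSH inequality for any outcome of $B$ (Appendix~C). The certificate relies instead on source independence, which was used for related purposes in Refs.~\cite{lee,supic22}.

\section{Discussion}

For pure states on a simple graph, Result~1 settles when FNN can be demonstrated: every source must be entangled and every leaf must have an input. Entangled measurements, inputs at inner parties and auxiliary correlated bits are never needed. Measurement entanglement does give a quantitative advantage. In the bilocal network it raises the attainable value of the witnesses~\eqref{eq:W}, by an amount that can be detected device-independently.

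Several questions remain open. The violations in Result~1 are small, and we have not optimized them or the number of outcomes. Our gain in noise tolerance uses four outcomes at $B$, and we do not know whether separable measurements can exceed $\sqrt5/2$ in both of Eqs.~\eqref{eq:fnn} with a single output bit. Result~3 is optimal only for the stated witnesses and outer observables, and it does not reach the tolerance of entanglement swapping. In arbitrary dimension, the separable maximum of $(W_1+W_2)/2$ lies between $(1+\sqrt2)/2$ and $3\sqrt3/4$, and its exact value is unknown. It would also be interesting to extend Result~1 to multipartite sources and to minimal network nonclassicality~\cite{ciudad}.

\section*{Appendix A: Details on the witnesses}

\emph{Proof of Eq.~\eqref{eq:witness}.} We start from an elementary inequality. If nonnegative numbers satisfy $X\le X_0+X_1$ and $Y\le Y_0+Y_1$, then
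\begin{equation}\label{eq:elem}
XY\le XY_1+X_1Y+X_0Y_0 .
\end{equation}
This is clear if $X\le X_1$ or $Y\le Y_1$. Otherwise $0<X-X_1\le X_0$ and $0<Y-Y_1\le Y_0$, and it follows by expanding $(X-X_1)(Y-Y_1)\le X_0Y_0$.

Fix $\lambda$ and write $k_A=P(K_A|\lambda)$, $s_A^j=P(S_A^j|\lambda)$ and $\epsilon_A=P(R_AT_A|\lambda)$. The event $R_A$ concerns either an input or a party other than $A$ and $B$. Property (i) thus gives $P(R_A|\lambda)=r_A$, and hence $P(T_A|\lambda)\le1-r_A+\epsilon_A$. It follows that
\begin{equation}
k_A\le1-r_A+\epsilon_A,\qquad s_A^0+s_A^1\ge r_A-\epsilon_A .
\end{equation}
Since $\kappa_Ar_A=1-r_A$ and $1+\kappa_A=1/r_A$, we obtain $k_A\le\kappa_A(s_A^0+s_A^1)+\epsilon_A/r_A$.

Set $X_j=\kappa_As_A^j$ and $X=\min(k_A,X_0+X_1)$, so that $0\le k_A-X\le\epsilon_A/r_A$. Define $Y_j$ and $Y$ in the same way for $B$. Because $k_A,k_B\le1$, we have $k_Ak_B\le XY+\epsilon_A/r_A+\epsilon_B/r_B$. Applying Eq.~\eqref{eq:elem}, and then $X\le k_A$ and $Y\le k_B$, gives
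\begin{equation}
k_Ak_B\le\kappa_B\,k_As_B^1+\kappa_A\,s_A^1k_B+\kappa_A\kappa_B\,s_A^0s_B^0+\frac{\epsilon_A}{r_A}+\frac{\epsilon_B}{r_B}.
\end{equation}
By (ii), each product of a probability at $A$ and one at $B$ is a joint probability conditioned on $\lambda$. The coefficients do not depend on $\lambda$, so averaging over $\lambda$ proves Eq.~\eqref{eq:witness}.

\emph{Proof of Eq.~\eqref{eq:W}.} In the model~\eqref{eq:model}, let $a_x\in[-1,1]$ be the mean outcome of $A$ given $\lambda$ and $x$. By no-signaling we may evaluate both correlators of $W_1$ at $z=1$. Given $\lambda$, their sum is the mean of $b_L(a_1+a_2c)$. The distribution of $c$ does not depend on $\lambda$, so this mean is at most
\begin{equation}
\frac{1+\av{C_1}}{2}\,|a_1+a_2|+\frac{1-\av{C_1}}{2}\,|a_1-a_2|\le1+|\av{C_1}| ,
\end{equation}
where we used $|a_1+a_2|+|a_1-a_2|\le2$. Hence $W_1\le1$. The bound on $W_2$ follows by exchanging the two sides.

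\section*{Appendix B: Details on the quantum violations}

\emph{Reduction of pure states.} Let $\sum_i\omega_i\ket{\alpha_i}\ket{\beta_i}$ be a Schmidt decomposition in complete local bases, with $\omega_1,\omega_2>0$. On the first subsystem, apply the channel with Kraus operators $\ket0\bra{\alpha_1}+\ket1\bra{\alpha_2}$ and $\ket0\bra{\alpha_i}$ for $i\ge3$. On the second, use $\ket1\bra{\beta_1}+\ket0\bra{\beta_2}$ and $\ket1\bra{\beta_i}$ for $i\ge3$. The output is the state~\eqref{eq:state} with $q=\omega_2^2$ and $\chi=\omega_1\omega_2$. Each channel acts on a single subsystem, so absorbing it into a separable measurement leaves that measurement separable.

\emph{Effective operators.} Fix an edge $e=\{A,B\}$ and consider one of its ends. Let $d$ be the degree of that party, and let $h$ be the probability that its helper qubit is found in $\ket0$ in the computational basis. For a leaf, put $d=1$ and $h=1/2$. In all cases $h,1-h\ge p_{\min}$.

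For an event $X$ at this party, let $\hat X$ be the operator on the qubit of $e$ obtained by averaging the effect of $X$ over the states of the party's other qubits, or over its input. The other edges at $A$ are distinct from those at $B$. Therefore $P(X_AY_B)=\Tr[\rho_e\,\hat X_A\otimes\hat Y_B]$. For real symmetric operators, with the first qubit at $A$, this reads
\begin{equation}\label{eq:born}
P(X_AY_B)=p\,\hat X_{00}\hat Y_{11}+q\,\hat X_{11}\hat Y_{00}+2\chi\,\hat X_{01}\hat Y_{01}.
\end{equation}

With probability $1/d$ the party selects $e$. The helper then gives $0$ with probability $h$, in which case $e$ is measured with $E$. If another edge is selected, $e$ is measured in the computational basis, with some result $j$. The helper then gives $0$ with probability $h$, unless it is itself measured with $E$, in which case the probability is $(1-t)h$. The latter requires the helper to be selected, so it has probability at most $1/d$. There are thus numbers $\ell_0,\ell_1\in[0,th/d]$ such that
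\begin{equation}
\hat K=\frac hd\,E_1+\Big(h-\frac hd-\ell_1\Big)\proj1,\qquad \hat S^j=(1-h+\ell_j)\proj j .
\end{equation}
These formulas also hold for a leaf, with $\ell_j=0$. Writing $\eta=t/[d(1+t)]$, we find
\begin{equation}\label{eq:entries}
\hat K_{00}=ht\eta,\qquad \hat K_{01}=h\eta,\qquad \hat K_{11}=h(1-\eta)-\ell_1\ge h(1-2t).
\end{equation}

\emph{The records.} At any party, the effect of the symbol $0$ on a given edge lies between $(1-t)\proj0\otimes\id$ and $\proj0\otimes\id$, where the first factor is the qubit of that edge. The state on the helper edge has no weight on $\ket{00}$, and the neighbor's qubit is found in $\ket0$ with probability $1-h$. Hence
\begin{equation}\label{eq:records}
P(RT)=0,\qquad r\ge(1-t)(1-h).
\end{equation}
Both relations are immediate for a leaf. Let $u=t/p_{\min}$. Then $t\le u/2$, and condition~\eqref{eq:t} gives $u\le1/12$. From Eq.~\eqref{eq:records},
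\begin{equation}\label{eq:kappa}
\kappa\,(1-h+\ell_1)\le\frac{[h+t(1-h)]\,[1-h+th]}{(1-t)(1-h)}\le h\,\frac{(1+u)^2}{1-u/2}\le h(1+4u),
\end{equation}
where the last step holds for all $u\le1/2$.

\emph{Proof of Result 1.} Equations~\eqref{eq:born}--\eqref{eq:kappa} give $P(S_A^0S_B^0)=0$ and
\begin{equation}
\begin{aligned}
P(K_AK_B)&\ge h_Ah_B\big[(1-u)\,t\,(p\eta_A+q\eta_B)+2\chi\,\eta_A\eta_B\big],\\
\kappa_BP(K_AS_B^1)&\le h_Ah_B\,(1+4u)\,t\,p\eta_A,\\
\kappa_AP(S_A^1K_B)&\le h_Ah_B\,(1+4u)\,t\,q\eta_B .
\end{aligned}
\end{equation}
By the definition of $\eta$, we have $t(p\eta_A+q\eta_B)=\eta_A\eta_B(1+t)(pd_B+qd_A)\le\eta_A\eta_B(1+t)D$. Condition~\eqref{eq:t} gives $5(1+t)\le6$ and $6uD\le\chi$. Therefore
\begin{equation}\label{eq:gap}
\Delta_e\ge h_Ah_B\,\eta_A\eta_B\big[2\chi-5u(1+t)D\big]\ge\chi_{\min}\left(\frac{p_{\min}\,t}{D(1+t)}\right)^2>0 .
\end{equation}
This holds for every edge, with the same states and measurements, so the correlations are FNN.

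For the converse, a separable source can be replaced by a classical variable that tells its two parties which local states to prepare. If a leaf has no input, its source can be replaced by a classical variable equal to the leaf's outcome, and the neighbor prepares the corresponding conditional state locally. In both cases the distribution is unchanged and one source is classical. This completes the proof.

\emph{Noise.} The quantity $\Delta_e$ involves at most four parties, and hence at most $4D$ sources. If each source is changed by at most $\nu$ in trace distance, every probability in Eq.~\eqref{eq:witness} changes by at most $4D\nu$. In the ideal strategy $r_A,r_B\ge p_{\min}/2$, so for small $\nu$ the coefficients stay bounded and change by $O(\nu)$. Taking equality in Eq.~\eqref{eq:t}, the violation~\eqref{eq:gap} persists below a noise level that depends only on $p_{\min}$, $\chi_{\min}$ and $D$.

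\emph{Rings.} For maximally entangled qubits on a ring, $p=q=\chi=h=1/2$ and $d=2$. The two qubits of a party are each other's helpers. The helper is thus measured with $E$ only when $e$ gives $0$, so $\ell_1=0$. For $t=1/4$ we have $\eta=1/10$, $r=1/2-t/8=15/32$ and $\kappa=17/15$. Equations~\eqref{eq:born} and~\eqref{eq:entries} give
\begin{equation}
P(K_AK_B)=\frac{t\eta(1-\eta)+\eta^2}{4}=\frac{13}{1600},\qquad P(K_AS_B^1)=P(S_A^1K_B)=\frac{t\eta}{8}=\frac1{320}.
\end{equation}
Hence $\Delta_e=13/1600-17/2400=1/960$.

\emph{Proof of Result 2.} Averaged over the two orders, the central observable is
\begin{equation}
B=-\cos\delta\;\sigma_z\otimes\sigma_z-\tfrac12\sin\delta\,(\sigma_x\otimes\id+\id\otimes\sigma_x).
\end{equation}
In the state~\eqref{eq:state}, $\av{\sigma_z\otimes\sigma_z}=-1$ and $\av{\sigma_x\otimes\sigma_x}=2\chi$. The two $\sigma_z$ marginals are opposite, and the product of one $\sigma_x$ with $\id$ or $\sigma_z$ has zero mean. It follows that $\av{A_1BC_2}=-\cos\delta$ and
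\begin{equation}
\begin{aligned}
\av{A_2B}&=-\chi_1\sin\delta, &\av{A_1B}&=-\gamma_2\cos\delta, &\av{A_2BC_2}&=-\gamma_2\chi_1\sin\delta,\\
\av{BC_1}&=\chi_2\sin\delta, &\av{BC_2}&=-\gamma_1\cos\delta, &\av{A_1BC_1}&=\gamma_1\chi_2\sin\delta .
\end{aligned}
\end{equation}
Substitution in Eq.~\eqref{eq:fnn} gives Eq.~\eqref{eq:minimal}. Finally, $\gamma_i^2<1$ because $p,q>0$, and for $0<\delta<\pi$ the condition $\cos\delta+\chi\sin\delta>1$ is equivalent to $\tan(\delta/2)<\chi$.

\section*{Appendix C: Bounds on separable measurements in the bilocal network}

The central measurement is separable if each of its effects is a sum of products of positive operators on the two incoming systems. We label all these product terms by an index $j$, which determines the output $(b_L,b_R)$.

\emph{Optimality in Result 3.} Write the $j$th term as $w_j(\id+\vec n_j\cdot\vec\sigma)\otimes(\id+\vec m_j\cdot\vec\sigma)$, with $w_j\ge0$ and $|\vec n_j|,|\vec m_j|\le1$. The terms sum to the identity, so $\sum_jw_j=1$ and $\sum_jw_jn_{j,z}m_{j,z}=0$. Equation~\eqref{eq:trace} then gives $W_1+W_2=v\sum_jw_jf_j$, where, dropping the index,
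\begin{equation}
f=b_L(n_x+vn_zm_x)+b_R(m_x+vn_xm_z)-n_zm_z .
\end{equation}
It suffices to show that $f\le1+s$. Multiplying $n_x$ by $b_L$, $m_x$ by $b_R$, and both $n_z$ and $m_z$ by $b_Lb_R$ reduces the problem to $b_L=b_R=1$. Since $f$ is affine in $\vec m$, we may also assume $m_x^2+m_z^2=1$. By the Cauchy--Schwarz inequality,
\begin{equation}
f=m_x+n_x(1+vm_z)+n_z(vm_x-m_z)\le m_x+\sqrt{(1+vm_z)^2+(vm_x-m_z)^2}.
\end{equation}
With $\zeta=1-m_x\ge0$, the radicand equals
\begin{equation}
s^2+m_z^2+2vm_z\zeta=s^2+\zeta^2+2\zeta(m_x+vm_z)\le(s+\zeta)^2,
\end{equation}
because $m_x+vm_z\le s$. Hence $f\le m_x+s+\zeta=1+s$.

\emph{Proof of Eq.~\eqref{eq:di}.} Now the states are arbitrary, and $A_i$ and $C_i$ are Hermitian operators of norm at most one. The $j$th term occurs with some probability $w_j$. Since the sources are independent, it leaves $A$ and $C$ in a product state $\rho_A^j\otimes\rho_C^j$, and
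\begin{equation}\label{eq:product}
\sum_jw_j\,\rho_A^j\otimes\rho_C^j=\rho_A\otimes\rho_C .
\end{equation}
For fixed $j$, let $a_1$, $a_2$ and $g_A$ be the means of $A_1$, $A_2$ and $(A_1A_2+A_2A_1)/2$ in the state $\rho_A^j$. Define $c_1$, $c_2$ and $g_C$ likewise. With $\mu=\sqrt3/2$, set
\begin{equation}
F=b_L(a_1+a_2c_1)+b_R(c_1+a_1c_2)-\mu\,(g_Ac_1+a_1g_C).
\end{equation}
By Eq.~\eqref{eq:product}, the averages of $g_Ac_1$ and $a_1g_C$ over $j$ factorize. Their absolute values are thus at most $|\av{C_1}|$ and $|\av{A_1}|$. Since $\mu\le1$, we get $W_1+W_2\le\sum_jw_jF_j$. It remains to prove that $F\le3\sqrt3/2$.

Let $y(\xi)=\sqrt{1+\mu^2-2\mu\xi}$. The Cauchy--Schwarz inequality gives
\begin{equation}
|b_La_2-\mu g_A|=\big|\mathrm{Re}\Tr[\rho_A^j(b_L\id-\mu A_1)A_2]\big|\le\sqrt{\Tr[\rho_A^j(b_L\id-\mu A_1)^2]}\le y(b_La_1).
\end{equation}
The same holds for $C$, so that
\begin{equation}\label{eq:Fbound}
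F\le\big[b_La_1+|c_1|\,y(b_La_1)\big]+\big[b_Rc_1+|a_1|\,y(b_Rc_1)\big].
\end{equation}
For $0\le\xi\le1$ we have $y(\pm\xi)\ge1\mp\mu\xi$, and therefore
\begin{equation}
y(-\xi)-y(\xi)=\frac{4\mu\xi}{y(\xi)+y(-\xi)}\le2\xi .
\end{equation}
Consequently, neither bracket in Eq.~\eqref{eq:Fbound} decreases if $b_La_1$ is replaced by $\xi_1=|a_1|$ and $b_Rc_1$ by $\xi_2=|c_1|$. Writing $y_i=y(\xi_i)$, we obtain $F\le\xi_1(1+y_2)+\xi_2(1+y_1)$. Now substitute $\sqrt3\,\xi_i=7/4-y_i^2$ and put $\Sigma=y_1+y_2$:
\begin{equation}
\sqrt3\,F\le\frac72+\frac74\Sigma-\Sigma^2+y_1y_2\,(2-\Sigma).
\end{equation}
If $\Sigma\ge2$, the right-hand side is below $7/2$. If $\Sigma\le2$, we use $y_1y_2\le\Sigma^2/4$ to bound it by
\begin{equation}
\frac72+\frac74\Sigma-\frac12\Sigma^2-\frac14\Sigma^3=\frac92-\frac14(\Sigma-1)^2(\Sigma+4)\le\frac92 .
\end{equation}
Hence $F\le9/(2\sqrt3)=3\sqrt3/2$, which proves Eq.~\eqref{eq:di}.

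\emph{Absence of a conditional CHSH violation.} For the measurement~\eqref{eq:ent}, we use
\begin{equation}
H_LH_R=\sigma_x\otimes\sigma_x+v\,(\sigma_z\otimes\id+\id\otimes\sigma_z)+v^2\,\sigma_y\otimes\sigma_y .
\end{equation}
Each outcome has probability $1/4$, and conditioned on it
\begin{equation}
\av{A_1C_1}=b_Lb_R\frac{v^2}{s^2},\qquad\av{A_2C_1}=b_L\frac{v^3}{s},\qquad\av{A_1C_2}=b_R\frac{v^3}{s},\qquad\av{A_2C_2}=0 .
\end{equation}
The absolute values sum to at most $1/2+\sqrt2<2$, so every CHSH inequality between $A$ and $C$ is satisfied.

\end{document}
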